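\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Stationary Ergodic Processes Crossing from Ballistic to Fractional
Diffusion: Exact Realization of the Memory Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The diffusion equation with memory has an exact solution that crosses from
ballistic to fractional spreading. We ask whether this solution can be the law
of a particle in a steady state. To our knowledge this was known only for the
exponential kernel. We construct a family of stationary ergodic motions with
velocity $\pm c$, indexed by a free convex function, whose displacement obeys
the memory equation exactly at all times. An explicit subfamily crosses from
$D_2t^2$ to $D_\alpha t^\alpha$ for every $0\le\alpha\le1$ and all positive
$D_2$, $D_\alpha$. Conversely, if any process with stationary increments obeys
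the equation with a smooth kernel $K$, then $3/4\le K(0)K''(0)/K'(0)^2\le1$.
Both bounds are sharp. The upper one excludes the standard power-law and
interpolating kernels, although their solutions are nonnegative.
\end{abstract}
\maketitle

{\bf Introduction:} A particle of finite velocity in a crowded or disordered
medium typically spreads according to two different laws,
\begin{equation}
\langle X_t^2\rangle\sim
\begin{cases} D_2t^2, & t\to0,\\ D_\alpha t^\alpha, & t\to\infty .\end{cases}
\label{var}
\end{equation}
Its probability distribution function (pdf) is often modeled by the memory
equation \cite{KK74}
\begin{equation}
\partial_t f(x,t)=\int_0^t dt'\,K(t-t')\nabla^2f(x,t'),
\label{mem}
\end{equation}
with $f(x,0)=\delta(x)$. Ilyin, Procaccia and Zagorodny \cite{IPZ10,IPZ13}
fixed the kernel by the variance, $2K=d^2\langle X_t^2\rangle/dt^2$, and solved
Eq.~(\ref{mem}) on the line. Their solution consists of two decaying
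$\delta$-peaks at $x=\pm ct$, where $c^2=D_2$, and a continuous part between
them. They did not exhibit a process with this pdf.

Later work gave conditions for $f\ge0$ and realized such solutions by random
walks and random changes of time \cite{STDC19,GHLPS20,A26}. In the subdiffusive
case these processes age and are not ergodic \cite{HBMB08}. Grey Brownian
motion has stationary increments and solves the fractional diffusion equation
\cite{MP08}, but it is not ergodic either \cite{MG16}, and it has no ballistic
regime.

In a steady state the velocity should be a stationary process with
autocorrelation $K$. For exponential $K$ the telegraph process \cite{GK} meets
this demand. Equation (\ref{mem}) was also proposed for two-valued velocities
with long memory \cite{AGW96}, but the trajectories were found to disagree with
it \cite{BGW02}. This conflict between densities and trajectories was traced to
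the failure of the higher correlations to factorize \cite{AGPW04}. Among
stationary renewal noises, an exact closure at second order occurs only for the
telegraph process \cite{BM26}.

In this Letter we show that outside the renewal class the conflict can be
removed. First we extract from $K$ a function $\chi$ that measures the cusp of
the pdf at the origin. Second we prove that whenever $\chi$ is convex with
values in $[0,1]$, the solution of Ref.~\cite{IPZ10} is the exact law of a
stationary ergodic motion of constant speed. Third we prove that
$0\le\chi(0^+)\le1$ is necessary for any stationary realization. Finally we
give an explicit crossover for each $0\le\alpha\le1$.

{\bf Determination of the cusp function $\chi(t)$:} We use units in which
$c=1$. Throughout, $K$ is twice continuously differentiable on $[0,\infty)$,
$K''$ grows at most exponentially, and
\[
K(0)=1,\qquad K'(0)=-2\lambda<0 .
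\]
A tilde denotes the Laplace transform and a star the convolution in time. For
each wave number Eq.~(\ref{mem}) is a linear Volterra equation, so its solution
is unique. In one dimension it is
\begin{equation}
\tilde f(x,s)=\frac{\psi(s)}{2s}e^{-|x|\psi(s)},\qquad
\psi=\sqrt{s/\tilde K}.
\label{fxs}
\end{equation}
Define a friction kernel $\gamma$ and a function $p$ by
\begin{equation}
1/\tilde K=s+2\lambda+\tilde\gamma,\qquad \psi=s(1+2\tilde p).
\label{defs}
\end{equation}
In the time domain these relations read
$\gamma+\gamma*K'=-K''-2\lambda K'$ and
\begin{equation}
4(p+p*p)(t)=2\lambda+\int_0^t\gamma(u)\,du .
\label{pg}
\end{equation}
Thus $\gamma$ is continuous. The binomial series for the square root shows that
$p$ is continuously differentiable, with $p(0)=\lambda/2$. Put $\nu=-2p'$, so
that $\psi=s+\lambda-\tilde\nu$. Expanding $e^{|x|\tilde\nu}$ in
Eq.~(\ref{fxs}) gives the solution of Ref.~\cite{IPZ10} as a convergent series,
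\begin{align}
f(x,t)&=\tfrac12e^{-\lambda t}\delta(t-|x|)\nonumber\\
&\quad+e^{-\lambda|x|}F(|x|,t-|x|)H(t-|x|),\label{sol}\\
F(r,u)&=p(u)+\sum_{n\ge1}\frac{r^n}{n!}
\big(\tfrac12\nu^{*n}+p*\nu^{*n}\big)(u),\nonumber
\end{align}
where $H$ is the Heaviside function. Just inside the front the density is
\begin{equation}
f(t^-,t)=\tfrac12e^{-\lambda t}[\lambda+\nu(0)t],
\label{front}
\end{equation}
and the two time-domain relations give
\begin{equation}
2\nu(0)=\lambda^2-\gamma(0)=K''(0)-3\lambda^2 .
\label{nu0}
\end{equation}
At the center, Eqs.~(\ref{pg}) and (\ref{sol}) give $f(0,t)=p(t)$ and
$\partial_xf(0^+,t)=-\gamma(t)/2$. The relative sharpness of this cusp is
\begin{equation}
\chi(t)=-\frac1\lambda\,\partial_x\ln f(0^+,t)
=\frac{\gamma(t)}{2\lambda p(t)},\qquad t>0 .
\label{chi}
\end{equation}
Like $K$, it is determined by the variance alone.

{\bf Construction of the process:} Take $\lambda>0$ and any convex function
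$\chi:(0,\infty)\to[0,1]$, and set $\chi(0)=1$. Then $\chi$ is convex and
nonincreasing on $[0,\infty)$, possibly with a jump at $0$. The particle starts
at the origin with velocity $v=+1$ or $-1$, equally likely, and follows three
rules.

(i) While moving right it reverses at rate $\lambda$.

(ii) While moving left it reverses at rate $\lambda[1-\chi(a)]$. Here $a$, the
{\em age} of its position, is the time since it last visited that position.

(iii) A reversal of type (ii) leaves a wall at the turning point. The lifetime
$\zeta\in[0,\infty]$ of the wall is drawn independently, with
\begin{equation}
\Prob(\zeta\ge u)=\frac{\chi(u)-\chi(a+u)}{1-\chi(a)} .
\label{life}
\end{equation}
As long as it lasts, the wall reflects the particle at each return.

At a position not visited before, all terms containing $a$ are dropped.
Convexity makes the right side of Eq.~(\ref{life}) nonincreasing in $u$, as it
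must be. Every second turn is of type (i), so finitely many turns occur in a
finite time.

The rules have a simple picture, related to dynamic percolation \cite{DNR83}.
Obstacles of density $\lambda$ appear and disappear at random, and $\chi(u)$ is
the fraction that survives a further time $u$. The particle sweeps them away
when it moves right and bounces off them when it moves left. The proofs use
only rules (i)--(iii).

Our main result is the following. {\em The velocity of this process is
stationary and ergodic. At every $t$ the law of $X_t$ is exactly the solution
(\ref{sol}) of Eq.~(\ref{mem}), with the kernel given by Eq.~(\ref{defs}) and
the unique locally bounded solution $p$ of}
\begin{equation}
(p+p*p)(t)=\frac\lambda2\Big[1+\int_0^t\chi(u)p(u)\,du\Big].
\label{main}
\end{equation}
{\em In particular, every kernel whose cusp function (\ref{chi}) is convex with
values in $[0,1]$ is realized by a stationary ergodic motion of constant
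speed.}

By Eq.~(\ref{pg}), Eq.~(\ref{main}) says that
$\gamma(t)=2\lambda\chi(t)f(0,t)$. The friction is the correlation of the
medium times the return density. Mode-coupling theory uses closures of this
form as approximations \cite{GLY81}, whereas here the closure is exact. We look
at two limits before giving the proof.

{\bf Example I: no walls.} If $\chi(t)=0$ for $t>0$, all lifetimes vanish and
the particle reverses at rate $\lambda$ in both directions. Then $\gamma=0$ and
$K=e^{-2\lambda t}$. This is the telegraph process.

{\bf Example II: permanent walls.} If $\chi\equiv1$, the particle creates one
wall, at an exponentially distributed distance to the left of the origin. It
then makes independent round trips from that wall. Equation (\ref{main}) gives
$p=\lambda/2$, so $\nu=0$ and $K=(1-\lambda t)e^{-\lambda t}$. Between the
fronts the pdf is $\frac\lambda2e^{-\lambda|x|}$, and $\alpha=0$.

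{\bf General case:} The proof has five steps. Steps 2 and 3 use the classical
branching structure of nested excursions \cite{H52}. The construction itself
was suggested by the contour walks of random trees \cite{trees}.

{\em 1. Time reversal and stationarity.} We claim that for each $t$ the paths
$X_u$ and $X_{t-u}-X_t$, $0\le u\le t$, have the same law.

The graph of $X$ is a zigzag. Collect into one {\em group} the minima that
belong to the same wall. They are successive visits to one level. The
{\em pattern} of a path consists of its initial direction, its number of turns
and the grouping of its minima. Given the pattern and $t$, the path is fixed by
the levels $y_1,\dots,y_n$ of its maxima and its groups. We compute the
probability density of these levels. Each level is set by the length of the run
that first turns at it, and this change of variables is triangular with unit
Jacobian.

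A maximum contributes a factor $\lambda$. For a group, let $u$ be the time from
its first minimum to its last. Let $a$ be the age at the first minimum, and $b$
the time from the last minimum to the next visit of that level. The wall must
be created and must have $u\le\zeta<u+b$. By rules (ii) and (iii) this
contributes $\lambda\Delta$, where
\[
\Delta=\chi(u)-\chi(a+u)-\chi(u+b)+\chi(a+u+b).
\]
If the earlier or the later visit does not occur in $[0,t]$, the terms
containing $a$ or $b$, respectively, are absent.

It remains to forbid all other turns. The rate of turning is $\lambda$, reduced
by $\lambda\chi(a)$ whenever the particle crosses a previously visited level
leftwards. Such a crossing ends an excursion of duration $a$ to the right of
that level. The density is therefore
\begin{equation}
W=\frac{\lambda^n}{2}
\exp\Big[-\lambda t+\lambda\!\int\! dy\sum_{e}\chi(|e|)\Big]
\prod_{\rm groups}\Delta .
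\label{W}
\end{equation}
Here $e$ runs over the excursions to the right of $y$ that lie entirely in
$[0,t]$, and $|e|$ is the duration.

Reversal maps maxima to maxima and groups to groups. It preserves the durations
$|e|$ and exchanges $a$ with $b$. Hence it preserves $W$. The new levels are
$y_i-X_t$, with Jacobian $1-\sum_i\partial X_t/\partial y_i$. Shifting all
$y_i$ by $\epsilon$ at fixed $t$ changes the length of the first run by
$\pm\epsilon$ and that of the last run by $\mp\epsilon$. It thus moves $X_t$ by
$0$ or $2\epsilon$, and the Jacobian is $\pm1$. This proves the claim.

Taking $u=t$ shows that the law of $X_t$ is even. Applying the claim first on
$[0,t+h]$ and then on $[0,t]$ gives the equalities in law
\[
(v_{h+u})_{u\le t}\stackrel{d}{=}(-v_{t-u})_{u\le t}
\stackrel{d}{=}(v_u)_{u\le t}.
\]
So the velocity is stationary.

{\em 2. Independent excursions.} Suppose that at a stopping time the particle
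is heading right. Call its path until the first return to that position an
{\em excursion}. No standing wall lies to the right of the particle. Moreover,
every point that it passes leftwards during the excursion was visited earlier
in the same excursion. The rules therefore make no reference to the past. The
excursion has a fixed law and is independent of the past, including the
lifetimes of older walls.

Let $\tau$ be its duration and $\rho$ the law of $\tau$. For $s>0$ put
$R=\langle e^{-s\tau}\rangle<1$. Define the measures
$P=\sum_{n\ge1}\rho^{*n}$ and $U=\delta+P$, so that
\begin{equation}
\rho*U=P,\qquad 1+\tilde P=1/(1-R).
\label{ren}
\end{equation}

{\em 3. The form of the pdf.} For $x>0$ let $G(x)$ be the mean of
$\sum e^{-st}$ over all times $t$ at which $x$ is crossed rightwards. Let
$g(x)$ be the same mean for a single excursion started at the origin at time
zero. By rule (i) both are at most $1+\lambda/s$, and
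$g(x)\ge e^{-(s+\lambda)x}$. Almost surely no turn occurs at a given level.

Every rightward crossing of $x+y$ lies in exactly one excursion that begins
with a rightward crossing of $x$. By Step 2, for $x,y>0$,
\[
g(x+y)=g(x)g(y),\qquad G(x+y)=G(x)g(y).
\]
Hence $g(x)=e^{-\kappa x}$ for some $\kappa=\kappa(s)$, and $G$ is proportional
to $g$. Every leftward crossing of $x$ ends exactly one of these excursions, so
leftward crossings contribute $RG(x)$. Since the speed is one, the Laplace
transform of the law of $X_t$ has density $(1+R)G(x)$ on $x>0$. This transform
is even, has no atom at the origin, and has total mass $1/s$. It follows that
$\kappa>0$ and
\begin{equation}
\tilde f(x,s)=\frac{\kappa}{2s}e^{-\kappa|x|}.
\label{fk}
\end{equation}
This is of the form (\ref{fxs}).

{\em 4. The kernel.} The same counting within one excursion gives
\[
\frac{1-R}{s}=\Big\langle\int_0^\tau e^{-st}dt\Big\rangle=\frac{1+R}{\kappa},
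\]
and therefore
\begin{equation}
\kappa=s(1+2\tilde P).
\label{k1}
\end{equation}

For a second relation, follow $Z_t=e^{-st}{\bf 1}(v_t=+1)$ through one
excursion. It starts at $1$ and ends at $0$. It decays at rate $s$, drops to
zero at rate $\lambda$, and jumps to $e^{-st}$ at each minimum. The mean of its
time integral is $\int g\,dx=1/\kappa$. Thus
\begin{equation}
1+N=(s+\lambda)/\kappa ,
\label{bal}
\end{equation}
where $N$ is the mean of $\sum e^{-st}$ over the minima inside the excursion.

We count these minima by groups. By Step 2, the discounted time spent moving
left with age in $da$ has mean $\kappa^{-1}e^{-sa}\rho(da)$. During that time
groups are started at rate $\lambda[1-\chi(a)]$. The times of the minima of a
group, measured from the first, form a renewal sequence with mean measure $U$,
stopped at the independent time $\zeta$. With $C=1+\widetilde{\chi P}$,
Eqs.~(\ref{life}) and (\ref{ren}) give
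\begin{align*}
N&=\frac\lambda\kappa\iint\rho(da)U(du)\,e^{-s(a+u)}[\chi(u)-\chi(a+u)]\\
&=\frac\lambda\kappa\,[RC-(C-1)].
\end{align*}
Equation (\ref{bal}) becomes $\kappa=s+\lambda(1-R)C$. Comparison with
Eq.~(\ref{k1}) yields
\begin{equation}
2s\tilde P(1+\tilde P)=\lambda\big(1+\widetilde{\chi P}\big).
\label{mainL}
\end{equation}

So the measure $P+P*P$ has the locally bounded density
$\frac\lambda2(1+\int_0^t\chi\,dP)$. Consequently $P$ has a locally bounded
density $p\ge0$, which solves Eq.~(\ref{main}). That equation shows that $p$ is
continuous and at most $\frac\lambda2e^{\lambda t/2}$. Hence
$\gamma=2\lambda\chi p$ defines, through Eq.~(\ref{defs}), a kernel in our
class, and for this kernel $\psi=\kappa$. The characteristic function of $X_t$
is continuous in $t$, so Eq.~(\ref{fk}) identifies the law of $X_t$ with
Eq.~(\ref{sol}) at every time.

The difference $d$ of two locally bounded solutions of Eq.~(\ref{main})
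satisfies $|d(t)|\le{\rm const}\int_0^t|d|$ on bounded intervals, so it
vanishes. Now let $\chi$ be the cusp function of a given kernel. By
Eqs.~(\ref{pg}) and (\ref{chi}), the function $p$ of that kernel solves
Eq.~(\ref{main}). By uniqueness the process reproduces the given kernel.

{\em 5. Ergodicity.} Equation (\ref{mainL}) forces $\tilde P\to\infty$ as
$s\to0$. Thus $R\to1$ and excursions are almost surely finite. On unvisited
ground to the left, walls are created at rate $\lambda$ per unit length. Each
is permanent with probability $\chi(\infty)$, and otherwise delays the particle
for a finite time.

If $\chi(\infty)>0$, the motion eventually consists of independent, identically
distributed excursions from a permanent wall. A shift-invariant event is a tail
event of this sequence and has probability $0$ or $1$.

If $\chi(\infty)=0$, then $\inf_{t>0}X_t=-\infty$. Extend $v$ to a stationary
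process on the whole time axis. By Step 1 also $\inf_{t<0}X_t=-\infty$. Let
$\Phi$ be a bounded functional of $v$ on $[0,L]$, and let $m$ be the minimum of
$X$ there. For each level in $(m-1,m)$ take the last negative time at which it
was visited. These times form a set of Lebesgue measure one.

Up to a null set, a time $-r$ belongs to this set precisely when $v_{-r}=+1$
and the excursion starting then has the following property $E_r$. It lasts
longer than $r+L$, and its least height between its own times $r$ and $r+L$ is
below one. Let $B$ be a shift-invariant event. Shifting time by $r$ gives
\[
\langle\Phi\,{\bf 1}_B\rangle=\int_0^\infty\!dr\,
\big\langle{\bf 1}_B\,{\bf 1}(v_0=+1)\,{\bf 1}_{E_r}\Phi(v_{r+\cdot})\big\rangle .
\]
An invariant event is almost surely determined by the past. The product
${\bf 1}_{E_r}\Phi(v_{r+\cdot})$ depends only on the excursion that starts at
time zero. By Step 2 the right side equals $\Prob(B,v_0=+1)\,I(\Phi)$, where
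$I$ does not depend on $B$. Dividing by the case $\Phi=1$, we find that
$\langle\Phi\,|\,B\rangle$ is the same for all invariant $B$ of positive
probability, including the sure event. So $B$ is independent of the process and
has probability $0$ or $1$. This completes the proof.

{\bf Kernels without a stationary process:} We now drop all assumptions about
the mechanism. {\em If a process in $\mathbb R^d$ with stationary increments
obeys Eq.~(\ref{mem}), then $d=1$, its velocity is $\pm c$, and}
\begin{equation}
\frac34\le Q\le1,\qquad Q\equiv\frac{K(0)K''(0)}{K'(0)^2}.
\label{Q}
\end{equation}
By Eqs.~(\ref{nu0}) and (\ref{chi}), $Q=1-\chi(0^+)/4$. Our construction
therefore attains every value in this interval.

To prove the statement, put $q(l)=\frac12e^{-\lambda l}$. The projection of
$X_t$ on any unit vector ${\bf e}$ has the law (\ref{sol}). Hence $|X_t|\le t$,
and $X_t=t{\bf e}$ with probability $q(t)$. This cannot hold for infinitely
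many ${\bf e}$, so $d=1$.

By stationarity we may take the paths to be Lipschitz with constant one. On an
interval of length $l$ the slope is identically $+1$ with probability $q(l)$,
and likewise for $-1$. Among the overlapping intervals $[jh,(j+2)h]$ that meet
$[0,t]$, the mean number on which neither holds is at most $2\lambda t+O(h)$.
Let $h\to0$. By Fatou's lemma the path is a zigzag of slopes $\pm1$ with
finitely many turns in $[0,t]$.

Let $n(l)$ be the mean number of leftward runs of length at least $l$ that
begin per unit time. With probability $q(l)-q(l+h)$, a leftward run begins in
$(0,h]$ and covers $[h,h+l]$. This probability lies between $hn(l+h)$ and
$hn(l)$, so $n(l)=-q'(l)$. Leftward runs of length at most $\epsilon$ therefore
begin at the rate
$\frac\lambda2(1-e^{-\lambda\epsilon})\le\lambda^2\epsilon/2$.

Suppose that $t-2\epsilon\le X_t<t$. The time spent moving left is then
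positive and at most $\epsilon$. Either $[0,t]$ contains a complete leftward
run of length at most $\epsilon$, or the particle moves right throughout
$[\epsilon,t-\epsilon]$ but not throughout $[0,t]$. With Eq.~(\ref{front}) this
gives
\begin{align*}
&\epsilon e^{-\lambda t}[\lambda+\nu(0)t]+o(\epsilon)\\
&\qquad\le\tfrac12\lambda^2t\epsilon+q(t-2\epsilon)-q(t).
\end{align*}
The last difference is $\epsilon\lambda e^{-\lambda t}+o(\epsilon)$. Letting
$\epsilon\to0$ and then $t\to0$, we obtain $\nu(0)\le\lambda^2/2$. Positivity
of Eq.~(\ref{front}) at large $t$ requires $\nu(0)\ge0$. By Eq.~(\ref{nu0})
these two inequalities are Eq.~(\ref{Q}).

The kernel $(1+t/T)^{-\beta}$ of Ref.~\cite{BGW02} has $Q=1+1/\beta$. For it
the conflict found there persists for every stationary choice of trajectories.
The same holds for every mixture of decaying exponentials in our class other
than a single exponential, since the Cauchy--Schwarz inequality gives $Q>1$.

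The interpolation of Ref.~\cite{IPZ10} is
$\langle X_t^2\rangle=t^2/(1+t)^{2-\alpha}$. For it
\[
Q=\frac{2(3-\alpha)}{3(2-\alpha)}>1\qquad(0<\alpha<2),
\]
so it too has no stationary realization. This is not a failure of positivity.
In this case $\psi^2=s^\alpha/\Psi(2-\alpha,-\alpha,s)$, where $\Psi$ is the
Tricomi function. For $a>0$ and $b<1$ it is known \cite{IK79} that
$-\partial_s\ln\Psi(a,b,s)=a\int\mu(du)/(s+u)$, with $\mu$ a probability
measure on $(0,\infty)$. So $\psi$ is a weighted geometric mean of the
functions $s+u$, $u\ge0$, and maps the upper half-plane into itself. Such a
function is a Bernstein function, which makes Eq.~(\ref{fxs}) completely
monotone in $s$ \cite{SSV12}. Hence $f\ge0$.

{\bf Interpolation for all times:} A crossover that does have a stationary
realization is obtained by interpolating the return density in place of the
variance. For $0\le\alpha\le1$ put $\beta=\alpha/2$ and
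\begin{equation}
p(t)=\frac{\lambda/2}{(1+t/t_0)^{\beta}},\qquad \lambda t_0\ge4 .
\label{interp}
\end{equation}
In terms of the incomplete gamma function, the kernel is
\[
\tilde K(s)=\frac1s
\big[1+\lambda t_0(st_0)^{\beta-1}e^{st_0}\Gamma(1-\beta,st_0)\big]^{-2}.
\]

We must check that its cusp function is convex with values in $[0,1]$. Take
$t_0=1$, and let $\phi=(1+t)^{-\beta}$ and $J=\phi*\phi$. Equations (\ref{pg})
and (\ref{chi}) give
\[
\chi=\chi_0-\frac{2\beta}{\lambda(1+t)},\qquad\chi_0=J'/\phi .
\]
A change of variable yields
\[
J=(2+t)^{1-2\beta}\int_{1/(2+t)}^{1-1/(2+t)}[z(1-z)]^{-\beta}dz ,
\]
whence $(2+t)J'=(1-2\beta)J+2\phi$. Therefore $\chi_0(0)=1$ and
$\chi_0\ge2/(2+t)\ge1/(1+t)$, which implies $\chi>0$. One more differentiation
gives
\[
\chi_0'=-\frac{\beta w}{1+t},\qquad w=\frac{2+t\chi_0}{2+t}.
\]
Thus $\chi_0$ is nonincreasing and $\chi\le1$. It follows that
$w=1-(1-\chi_0)t/(2+t)$ is nonincreasing too. Since $(1+t)w\ge1$,
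\[
\chi''=-\frac{\beta w'}{1+t}
+\frac{\beta\,[(1+t)w-4/\lambda]}{(1+t)^3}\ge0 .
\]
The main result therefore applies.

By Eq.~(\ref{fxs}) the moment $\langle|X_t|^n\rangle$ has the transform
$n!/(s\psi^n)$. It increases with $t$, because $\nu\ge0$ makes
$1/\psi=\sum_j\tilde\nu^j/(s+\lambda)^{j+1}$ the transform of a positive
function. As $s\to0$ we have $\psi\sim As^\beta$, with
$A=\lambda t_0^\beta\Gamma(1-\beta)$. Karamata's Tauberian theorem \cite{F71}
then gives
\[
\langle|X_t|^n\rangle\sim
\frac{n!\,t^{n\beta}}{A^n\Gamma(1+n\beta)},\qquad t\to\infty .
\]
These are the moments of the propagator of the fractional diffusion equation of
order $\alpha$ \cite{MK00}, or of a two-sided exponential if $\alpha=0$. They
determine the law, so $X_t/t^{\alpha/2}$ converges to it. Restoring $c$, we
obtain Eq.~(\ref{var}) with
\begin{equation}
D_2=c^2,\qquad
D_\alpha=\frac{2c^2}{\lambda^2t_0^\alpha\,\Gamma(1-\alpha/2)^2\,\Gamma(1+\alpha)} .
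\end{equation}
At fixed $\lambda t_0$ we have $D_\alpha\propto c^2t_0^{2-\alpha}$, so both
coefficients can be prescribed freely. By ergodicity, the displacements over a
lag $t$ along one long trajectory are distributed according to
Eq.~(\ref{sol}). The pdf of fractional diffusion is therefore, by itself, no
evidence of aging or of broken ergodicity.

In summary, the ballistic-to-fractional solution of the memory equation is the
exact law of a stationary ergodic motion of constant speed for an
infinite-dimensional class of kernels. This class covers all exponents
$0\le\alpha\le1$. The sharp condition (\ref{Q}) binds every stationary
realization, and it rules out the superdiffusive kernels of
Refs.~\cite{IPZ10,BGW02}. We do not claim that convexity of $\chi$ is
necessary. Our processes have $\gamma\ge0$ and cannot superdiffuse. Whether
some other kernel with $1<\alpha<2$ has a stationary realization remains open.

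\end{document}
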